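\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\up}[1]{{#1}^{\uparrow}}
\newcommand{\dn}[1]{{#1}^{\downarrow}}

\title{A Short Proof that Reflection Is Optimal\\
for Brownian Control with a Positive Lead Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The level of a storage system follows a Brownian motion and is charged a convex
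holding cost. At proportional costs, it can be lowered at once or raised after a
fixed lead time. Xu, Zhang and Zhang showed that the expected discounted cost is
minimized by a state-dependent two-sided reflection policy on a space of
functions. We give a short and self-contained proof of this theorem. We first
obtain the $L^\natural$-convexity of the optimal cost by taking the maximum and
the minimum of two policies. We then use an elementary bound on the cost of
postponing a policy to show that the optimal cost is differentiable, and that
waiting is free to first order wherever no adjustment is called for. Optimality
follows from one telescoping sum over a deterministic grid. No
Hamilton--Jacobi--Bellman equation and no stochastic calculus are used.
\end{abstract}

\section{Introduction}

Picture a warehouse or a cash account whose level, left alone, moves as a
Brownian motion and is charged a convex running cost. A manager can lower the
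level on the spot, or raise it by placing an order that is delivered $\ell$ time
units later. Either action is paid for in proportion to its size. The manager
wants to minimize the expected discounted cost over an infinite horizon.

For $\ell=0$, \citet{HT} show that it is optimal to reflect the level at two
constant barriers. For $\ell>0$, stock may be removed while orders are in
transit, so the state has to record the whole delivery schedule. \citet{XZZ},
henceforth XZZ, use the optimal cost function to define two regions of such
states, and they prove that reflection away from these regions is optimal. This
is their Theorem~6.1; we follow the numbering of the arXiv version.

Their proof has four parts. (1) Solve a family of periodic review problems by
dynamic programming, and pass to the limit to obtain the $L^\natural$-convexity
of the optimal cost. (2) Show, by a local analysis of nearly optimal policies and
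Dynkin's formula, that the optimal cost solves a partial differential equation
where no action is taken. (3) Construct the reflection policy. (4) Shift the
reflected process into the region where the equation holds, and estimate its cost
by telescoping along two nested families of stopping times.

Our proof starts from the observation that postponing a policy costs at most a
constant times the area between the original and the postponed policy. It
proceeds as follows. (1) Apply lattice operations directly to two policies, which
gives $L^\natural$-convexity in a few lines. (2) Postpone the start of an
arbitrary policy to time $\eta$. This shows that waiting until $\eta$ costs
$o(\eta)$ at every state where any immediate adjustment is strictly suboptimal.
(3) Obtain the reflection policy as the least fixed point of a monotone map.
(4) Add up the waiting estimate and the tangent inequality for convex functions
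over a fixed time grid. The estimate in step (2) holds on the boundary of the
no-action region as well as inside it. For this reason the process need not be
shifted, and neither the differential equation nor the stopping times are needed.
Postponement also proves that the optimal cost is differentiable, which the
definition of the policy requires.

We review related work in \S2 and set up the model in \S3. Step (1) is carried
out in \S4, step (2) in \S5, and steps (3) and (4) in \S6. We conclude in \S7.
Two proofs are placed in the Appendix. No result of XZZ is assumed.

\section{Literature Review}

Brownian inventory control goes back to \citet{Bather}. Without a lead time, the
usual method is to solve an ordinary differential equation and verify the
solution with It\^o's formula; see \citet{HT} and \citet{DY}. In higher
dimensions, it is hard to identify an optimal singular control with a reflection.
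\citet{SS} do so by proving that the free boundary is smooth, while \citet{Kruk}
and \citet{DF} approximate the no-action region. In infinite dimensions,
\citet{FFRR} give optimality conditions by convex analysis. For the lead time
problem, we know of no proof other than that of XZZ.

We take from XZZ the model, the two regions, the reflection mappings and the
definition of $L^\natural$-convexity for functions. We also follow them in
deriving the monotonicity of the marginal costs from $L^\natural$-convexity, in
rounding a policy to a grid, and in using the monotonicity, Lipschitz continuity
and complementarity of the reflection mappings. That the iterated mappings
stabilize after finitely many steps is their idea too. What is new is the use of
postponement in Lemma~\ref{lem:smooth} and Proposition~\ref{prop:wait}, and the
resulting verification in Lemma~\ref{lem:verify}.

The remaining tools are classical. $L^\natural$-convexity is developed in
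\citet{Murota} and was applied to lead times by \citet{Zipkin}. Our proof of it
is the argument of \citet{Topkis} that minimization over a lattice preserves
submodularity, applied to whole policies. Comparing the costs of modified
policies path by path is the method of \citet{KS}, and bounding second
differences is a standard way to show that a convex value function is
differentiable. The view of a reflection as a least element or a fixed point
appears in \citet{HR} and \citet{Whitt}, and the fixed point argument we use is
that of \citet{Tarski}.

\section{Model Description}

\subsection{Problem Formulation}

Let $W$ be the coordinate process on the continuous paths $\omega$ with
$\omega(0)=0$, and let $\mathscr F_t$ be generated by $\{W_s:s\le t\}$. The
process $W$ is a Brownian motion with drift $\mu$ and variance $\sigma^2>0$. The
lead time $\ell$, the discount rate $\gamma$ and the unit costs $\up k,\dn k$ are
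positive, and $k=\up k\wedge\dn k$. An adjustment
$\xi=(\up\xi,\dn\xi)\in\R_+^2$ has size $|\xi|=\up\xi+\dn\xi$ and cost
$\phi(\xi)=\up k\up\xi+\dn k\dn\xi$. Inequalities and lattice operations are
understood pointwise and componentwise.

\begin{enumerate}
\item States: Let $\B$ be the space of bounded right-continuous functions on
$[0,\infty)$ that are constant on $[\ell,\infty)$, with norm
$\|x\|=\int_0^\infty e^{-\gamma u}|x(u)|\,du$. Real numbers are identified with
constant functions. The state space $\D$ consists of the nondecreasing
$x\in\B$. Here $x(u)$ is the content on hand plus the deliveries due within time
$u$, and we call $x(\ell)$ the \emph{position}. With
$\e=\mathbf 1_{[\ell,\infty)}$, an adjustment $\xi$ turns $x$ into
$\Phi_\xi x=x+\up\xi\e-\dn\xi$. We write $S_sx=x(s+\cdot)$.

\item Decisions: Let $\Y$ be the set of nondecreasing right-continuous functions
from $[0,\infty)$ to $[0,\infty)$, extended by $0$ to negative times. A
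\emph{policy} $\pi=(\up Y,\dn Y)$ is an adapted process with paths in $\Y^2$. It
records the cumulative upward and downward adjustments.

\item Dynamics: From the initial state $x$, the state at time $t$ is
\begin{equation}\label{eq:dyn}
X_t(u)=x(t+u)+W_t+\up Y\big((t+u-\ell)\wedge t\big)-\dn Y(t),\qquad u\ge0 .
\end{equation}
The content is $H_t=X_t(0)$, and the position is
$X_t(\ell)=x(\ell)+W_t+\up Y(t)-\dn Y(t)$.
\end{enumerate}

\subsection{The Cost Function}

We make the following assumption throughout. It is implied by Assumption~3.1 of
XZZ.

\begin{assumption}\label{as:h}
The holding cost $h:\R\to[0,\infty)$ is convex and Lipschitz with constant $M>0$.
\end{assumption}

Since $\int_{[0,\infty)}e^{-\gamma t}dY(t)=\gamma\int_0^\infty e^{-\gamma t}Y(t)\,dt$
for $Y\in\Y$, the expected discounted cost is
\begin{equation}\label{eq:cost}
C(x,\pi)=\E\int_0^\infty e^{-\gamma t}\big[h(H_t)+\gamma\phi(\pi(t))\big]dt
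\;\ge\;\gamma k\,\E\int_0^\infty e^{-\gamma t}|\pi(t)|\,dt .
\end{equation}
A policy is \emph{feasible} if the last expectation is finite, which happens
exactly when $C(x,\pi)<\infty$. The optimal cost is $C^*(x)=\inf_\pi C(x,\pi)$.
These definitions make sense for all $x\in\B$, which lets us take two-sided
derivatives at points of $\D$.

\begin{lemma}\label{lem:basic}
Let $x,y\in\B$.
\begin{enumerate}
\item $C^*$ is finite, nonnegative and convex, and $|C^*(x)-C^*(y)|\le M\|x-y\|$.
\item $C^*(x)\le\phi(\xi)+C^*(\Phi_\xi x)$ for all $\xi\in\R_+^2$.
\item If $\pi'\le\pi$ are feasible policies, then
\begin{equation}\label{eq:postpone}
C(x,\pi')\le C(x,\pi)+M\,\E\int_0^\infty e^{-\gamma t}|\pi(t)-\pi'(t)|\,dt .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The zero policy is feasible, and $C(x,\pi)$ is jointly convex in $(x,\pi)$ and
$M$-Lipschitz in $x$. This gives part~1. Part~2 follows from
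$C(x,\pi+\xi)=\phi(\xi)+C(\Phi_\xi x,\pi)$. For part~3, the policy $\pi'$ has the
smaller control cost. Writing $\pi-\pi'=(\up Z,\dn Z)$, the two contents differ
at time $t$ by at most $\up Z(t-\ell)+\dn Z(t)$.
\end{proof}

\section{The $L^\natural$-convexity of the Optimal Cost}

The following is Theorem~4.2 of XZZ.

\begin{theorem}\label{thm:L}
For all $x_1,x_2\in\B$ and $c_1,c_2\in\R$,
\[
C^*(x_1-c_1)+C^*(x_2-c_2)\ge
C^*(x_1\vee x_2-c_1\vee c_2)+C^*(x_1\wedge x_2-c_1\wedge c_2).
\]
\end{theorem}

\begin{proof}
For $n=1,2$, take a feasible policy $\pi_n=(\up Y_n,\dn Y_n)$ and put
$P_n=x_n(\ell)+\up Y_n$ and $Q_n=c_n+\dn Y_n$. Let
\[
\pi_\vee=\big(P_1\vee P_2-x_1(\ell)\vee x_2(\ell),\;Q_1\vee Q_2-c_1\vee c_2\big),
\]
and define $\pi_\wedge$ in the same way with minima. These are policies, and
$\pi_\vee+\pi_\wedge=\pi_1+\pi_2$, so the two pairs have the same total control
cost.

Fix $t$. Let $q_n=Q_n(t)$, and let $p_n=x_n(t)$ if $t<\ell$ and
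$p_n=P_n(t-\ell)$ otherwise. Under $\pi_n$ from $x_n-c_n$, the content is
$W_t+p_n-q_n$. Under $\pi_\vee$ and $\pi_\wedge$, from the two initial states on
the right of the inequality, the contents are $W_t+p_1\vee p_2-q_1\vee q_2$ and
$W_t+p_1\wedge p_2-q_1\wedge q_2$. These two numbers lie between the previous two
and have the same sum. As $h$ is convex, their total holding cost is no larger.
Integrate, and take the infimum over $\pi_1$ and $\pi_2$.
\end{proof}

\section{Properties of the Optimal Cost}

\subsection{The Marginal Costs of Adjustments}

The loss from making the adjustment $\xi$ at $x$ is
\[
G(x,\xi)=\phi(\xi)+C^*(\Phi_\xi x)-C^*(x).
\]
By Lemma~\ref{lem:basic}, $G$ is continuous, convex in $\xi$, and nonnegative for
$\xi\in\R_+^2$. The marginal costs of the two adjustments are
\[
\up m(x)=\up k+\frac{d}{d\theta}C^*(x+\theta\e)\Big|_{\theta=0},\qquad
\dn m(x)=\dn k+\frac{d}{d\theta}C^*(x-\theta)\Big|_{\theta=0}.
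\]
In the notation of XZZ, $m^i(x)=\partial C(x,0,0)/\partial\xi^i$ for
$i\in\{\uparrow,\downarrow\}$. Their existence does not follow from
$L^\natural$-convexity alone, as the function $x\mapsto|x(\ell)|$ shows. We prove
the next lemma in the Appendix.

\begin{lemma}\label{lem:smooth}
The functions $\up m$ and $\dn m$ exist on $\B$ and are nonnegative, bounded and
continuous.
\end{lemma}

The gradient of $G(y,\cdot)$ at $\xi$ is $(\up m(\Phi_\xi y),\dn m(\Phi_\xi y))$.
Hence $G(y,\cdot)$ is nondecreasing and, since it is convex and vanishes at $0$,
\begin{equation}\label{eq:tangent}
G(y,\xi)\le\up m(\Phi_\xi y)\,\up\xi+\dn m(\Phi_\xi y)\,\dn\xi .
\end{equation}

\begin{lemma}\label{lem:mono}
Let $x,y\in\B$.
\begin{enumerate}
\item If $y\le x+c$ and $y(\ell)=x(\ell)+c$ for some $c\ge0$, then
$\up m(y)\ge\up m(x)$.
\item If $y\le x$, then $\dn m(y)\ge\dn m(x)$.
\end{enumerate}
\end{lemma}

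\begin{proof}
Let $\theta>0$. Apply Theorem~\ref{thm:L} to the pairs $(y-c+\theta\e,-c)$ and
$(x,0)$ for part~1, and to $(y,\theta)$ and $(x,0)$ for part~2. This gives,
respectively,
\[
C^*(y+\theta\e)-C^*(y)\ge C^*(x+\theta\e)-C^*(x),\qquad
C^*(y-\theta)-C^*(y)\ge C^*(x-\theta)-C^*(x).
\]
Divide by $\theta$ and let $\theta\downarrow0$.
\end{proof}

\subsection{The Cost of Waiting}

\begin{definition}
A state $x$ is \emph{at rest} if $\up m(x+\theta\e)>0$ and $\dn m(x-\theta)>0$
for all $\theta>0$.
\end{definition}

If $x$ is at rest, then $G(x,\cdot)$ is positive along both positive half-axes.
Being nondecreasing, it is positive at every nonzero $\xi\in\R_+^2$. Note that
$\up m(x)$ or $\dn m(x)$ may vanish at such a state.

Fix $\eta_0\in(0,1]$ with $M\eta_0e^{\gamma\eta_0}\le k/2$. For $0<\eta\le\eta_0$
and $y\in\D$, define
\[
r_\eta(y)=\sup\big\{|\xi|:\ \xi\in\R_+^2,\ G(y,\xi)\le M\eta e^{\gamma\eta}|\xi|\big\}.
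\]
This is the size of the largest adjustment that is nearly free at $y$. The next
proposition takes the place of the Hamilton--Jacobi--Bellman equation.

\begin{proposition}\label{prop:wait}
\leavevmode
\begin{enumerate}
\item The function $r_\eta$ is Borel and $r_\eta\le2C^*/k$. If $\eta_n\to0$ and
$y_n\to y$ with $y$ at rest, then $r_{\eta_n}(y_n)\to0$.
\item For every $x\in\D$, with $y=S_\eta x+W_\eta$,
\begin{equation}\label{eq:wait}
\E\Big[\int_0^\eta e^{-\gamma t}h(x(t)+W_t)\,dt+e^{-\gamma\eta}C^*(y)\Big]
\le C^*(x)+M\eta\,\E\,r_\eta(y).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
1. Since $G(y,\xi)\ge k|\xi|-C^*(y)$, every $\xi$ in the definition of $r_\eta(y)$
has $|\xi|\le2C^*(y)/k$. In particular the supremum is attained. Let $y_n\to y$
and $\eta_n\to\eta\ge0$. The corresponding maximizers are bounded, and each of
their limit points $\xi$ satisfies $G(y,\xi)\le M\eta e^{\gamma\eta}|\xi|$. With
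$\eta_n\equiv\eta>0$, this shows that $r_\eta$ is upper semicontinuous. With
$\eta=0$ and $y$ at rest, it forces $\xi=0$.

2. Let $\pi$ be any feasible policy, and let $\xi=\pi(\eta)$, which is integrable.
Postpone the start of $\pi$ by setting $\pi'=\pi\mathbf 1_{[\eta,\infty)}$. By
\eqref{eq:postpone},
\[
C(x,\pi')\le C(x,\pi)+M\eta\,\E|\xi| .
\]
The policy $\pi'$ does nothing before $\eta$ and then moves the state from $y$ to
$\Phi_\xi y$. Once the path on $[0,\eta]$ is fixed, $\pi(\eta+\cdot)-\xi$ is a
policy for the independent Brownian motion $W_{\eta+\cdot}-W_\eta$. Given
$\mathscr F_\eta$, the cost from time $\eta$ on is therefore at least
\[
e^{-\gamma\eta}\big[\phi(\xi)+C^*(\Phi_\xi y)\big]
=e^{-\gamma\eta}\big[C^*(y)+G(y,\xi)\big].
\]
Hence the left side of \eqref{eq:wait} is at most
\[
C(x,\pi)+\E\big[M\eta|\xi|-e^{-\gamma\eta}G(y,\xi)\big].
\]
The bracket is negative if $|\xi|>r_\eta(y)$, and is at most $M\eta\,r_\eta(y)$
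otherwise. Take the infimum over $\pi$.
\end{proof}

\section{The Optimal Policy}

Following XZZ, define the thresholds
\[
\up w(x)=\sup\{w\in\R:\up m(x+w)=0\},\qquad
\dn w(x)=\inf\{w\in\R:\dn m(x+w)=0\},
\]
with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. The regions that call
for an upward and a downward adjustment are\footnote{The two inequalities are
printed the other way round in display (6.1) of XZZ. We use the orientation
required by the sentence before that display and by their Corollary~6.1.}
\[
\up\D=\{x\in\D:\up w(x)>0\},\qquad \dn\D=\{x\in\D:\dn w(x)<0\}.
\]
Thus $x\notin\up\D$ if and only if $\up m(x+w)>0$ for all $w>0$, and
$x\notin\dn\D$ if and only if $\dn m(x-w)>0$ for all $w>0$.

XZZ prove their theorem when the two regions are disjoint, a condition that their
Lemma~6.1 restates as follows.

\begin{assumption}\label{as:sep}
$\up w(0)<\dn w(0)$.
\end{assumption}

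In XZZ the thresholds are real numbers, defined as a maximum and a minimum. The
next lemma confirms that this setting is covered.

\begin{lemma}
Assumption~\ref{as:sep} holds whenever $\up w(0)<\infty$.
\end{lemma}

\begin{proof}
Let $b=\dn w(0)$. By Lemma~\ref{lem:mono}, $c\mapsto C^*(c)$ has slope $\dn k$ on
$(b,\infty)$, so $b>-\infty$ because $C^*\ge0$. Suppose that
$b\le\up w(0)<\infty$. Then $\up m(b)=0$ by Lemmas~\ref{lem:smooth}
and~\ref{lem:mono}. For $w>0$ and $\theta\ge0$, Lemma~\ref{lem:basic} gives
$C^*(b+w+\theta\e)\le\dn kw+C^*(b+\theta\e)$, with equality at $\theta=0$. So
$\up m(b+w)\le\up m(b)=0$ for every $w>0$, which contradicts $\up w(0)<\infty$.
\end{proof}

From now on we impose Assumption~\ref{as:sep} and fix real numbers $\alpha,\beta$
with $\up w(0)<\alpha<\beta<\dn w(0)$. Lemma~\ref{lem:mono} yields the following
corollary; for part~4, compare $x$ with the constant $x(\ell)\ge x$.

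\begin{corollary}\label{cor:regions}
Let $x,y\in\D$.
\begin{enumerate}
\item If $x\notin\up\D$, and $y\le x+c$ and $y(\ell)=x(\ell)+c$ for some $c\ge0$,
then $y\notin\up\D$.
\item If $x\notin\dn\D$ and $y\le x$, then $y\notin\dn\D$.
\item If $x\in\D^i$, then $m^i(x)=0$.
\item If $x(\ell)\ge\alpha$, then $\up m(x)>0$. If $x(\ell)\le\beta$, then
$\dn m(x)>0$.
\end{enumerate}
\end{corollary}

\subsection{Reflection Mappings}

Fix the initial state $x\in\D$. In this subsection \eqref{eq:dyn} is read along a
given path $\omega$, and $\{i,j\}=\{\uparrow,\downarrow\}$.

\subsubsection{One-sided Mappings}

\begin{definition}
For $Y^j\in\Y$, let $\Pi^i(Y^j,\omega)$ be the set of $Y^i\in\Y$ such that
$X_t\notin\D^i$ for all $t\ge0$. The \emph{one-sided reflection mapping} is the
pointwise infimum $\psi^i(Y^j,\omega)=\inf\Pi^i(Y^j,\omega)$.
\end{definition}

By parts~3 and~4 of Corollary~\ref{cor:regions}, $X_t\notin\D^i$ whenever
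$Y^i(t)$ is at least
\begin{equation}\label{eq:safe}
R(t)=Y^j(t)+\sup_{s\le t}|x(\ell)+\omega(s)-\alpha| .
\end{equation}
So $\Pi^i$ contains $R$ and is nonempty. The infimum of any nonempty subset of
$\Y$ lies in $\Y$, because right-continuity means $Y(t)=\inf_{s>t}Y(s)$ and infima
commute. Hence $\psi^i\in\Y$.

\begin{proposition}\label{prop:lip}
For all $Y^j,\tilde Y^j\in\Y$, all paths $\omega,\tilde\omega$ and all $t\ge0$,
\[
\psi^i(\tilde Y^j,\tilde\omega)(t)\le\psi^i(Y^j,\omega)(t)
+\sup_{s\le t}\big(\tilde Y^j(s)-Y^j(s)\big)^+
+\sup_{s\le t}|\tilde\omega(s)-\omega(s)| .
\]
In particular, $\psi^i$ is nondecreasing in $Y^j$, and its value at $t$ depends
only on $(Y^j,\omega)$ on $[0,t]$.
\end{proposition}

\begin{proof}
Let $c$ exceed the sum of the two suprema. By right-continuity, it still does so
when $t$ is replaced by some $t'>t$. Given $Y^i\in\Pi^i(Y^j,\omega)$, put
$\tilde Y^i=Y^i+c+\tilde R\,\mathbf 1_{[t',\infty)}$, where $\tilde R$ is
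\eqref{eq:safe} for $(\tilde Y^j,\tilde\omega)$. Let $X$ and $\tilde X$ be the
corresponding states. For $s\ge t'$ we have $\tilde X_s\notin\D^i$ by the choice
of $\tilde R$. Let $s<t'$. If $i={\uparrow}$, then $\tilde X_s-X_s$ is largest at
$u=\ell$ and is nonnegative there. If $i={\downarrow}$, then $\tilde X_s\le X_s$.
In both cases $\tilde X_s\notin\D^i$ by Corollary~\ref{cor:regions}. Thus
$\psi^i(\tilde Y^j,\tilde\omega)(t)\le Y^i(t)+c$. Take the infimum over $Y^i$ and
$c$.
\end{proof}

\begin{proposition}\label{prop:comp}
Let $X$ be the state under $Y^j$ and $Y^i=\psi^i(Y^j,\omega)$.
\begin{enumerate}
\item For all $t\ge0$ and $\theta>0$, we have $\up m(X_t+\theta\e)>0$ if
$i={\uparrow}$, and $\dn m(X_t-\theta)>0$ if $i={\downarrow}$.
\item $m^i(X_t)=0$ for $dY^i$-almost every $t\in[0,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of part 1]
Choose $\tilde Y^i\in\Pi^i(Y^j,\omega)$ with $w:=Y^i(t)+\theta-\tilde Y^i(t)>0$,
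and let $\tilde X_t\notin\D^i$ be its state at time $t$. If $i={\downarrow}$, then
$X_t-\theta=\tilde X_t-w$, and the claim follows. If $i={\uparrow}$, then
$X_t+\theta\e\le\tilde X_t+w\e\le\tilde X_t+w$, with equalities at $\ell$.
Lemma~\ref{lem:mono} gives
$\up m(X_t+\theta\e)\ge\up m(\tilde X_t+w\e)\ge\up m(\tilde X_t+w)>0$.
\end{proof}

Part~2 holds because an adjustment made where $m^i>0$ could be put off a little,
contrary to minimality. Its proof is in the Appendix.

\subsubsection{The Two-sided Mapping}

\begin{definition}
A \emph{two-sided reflection mapping} for $\omega$ is a fixed point in $\Y^2$ of
\[
\Psi(\up Y,\dn Y)=\big(\up\psi(\dn Y,\omega),\ \dn\psi(\up Y,\omega)\big).
\]
\end{definition}

\begin{proposition}\label{prop:two}
For each $\omega$ there is exactly one two-sided reflection mapping $\pi^*$. It is
no larger than any pair in $\Y^2$ that keeps the state outside $\up\D\cup\dn\D$.
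As a function of $\omega$, it is a feasible policy.
\end{proposition}

\begin{proof}
\underline{Existence.} The map $\Psi$ is monotone by Proposition~\ref{prop:lip}.
The set $\mathcal S=\{\pi\in\Y^2:\Psi\pi\le\pi\}$ contains every pair that keeps
the state outside $\up\D\cup\dn\D$. By Corollary~\ref{cor:regions}, one such pair
is the policy $\bar\pi$ that moves the position to $(\alpha+\beta)/2$ whenever it
is outside $(\alpha,\beta)$. Let $\pi^*=\inf\mathcal S$. For $\pi\in\mathcal S$ we
have $\Psi\pi^*\le\Psi\pi\le\pi$, so $\Psi\pi^*\le\pi^*$. By monotonicity
$\Psi\pi^*\in\mathcal S$, so also $\pi^*\le\Psi\pi^*$.

\underline{Uniqueness.} Let $\pi=(\up Y,\dn Y)$ be any fixed point, and let
$\pi_n=(\up Y_n,\dn Y_n)=\Psi^n(0,0)$. Then $\pi_n\le\pi$ for all $n$. Fix $T>0$.
The position under $\pi$ is right-continuous with left limits. Hence there are
$0=t_0<\dots<t_N=T$ such that it oscillates by less than $\beta-\alpha$ on each
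$[t_p,t_{p+1})$ \citep[\S12, Lemma~1]{Bill}. On each of these intervals, the
position stays at least $\alpha$ or stays at most $\beta$. By part~4 of
Corollary~\ref{cor:regions} and part~2 of Proposition~\ref{prop:comp}, one of
$d\up Y$ and $d\dn Y$ puts no mass on the interval.

We claim that $\pi_n=\pi$ on $[0,t_p)$ for all $n\ge p$. This is vacuous for
$p=0$. Assume it for $p$, and let $dY^j$ put no mass on $[t_p,t_{p+1})$. For $t$
in this interval and $n\ge p$,
\[
Y^j(t)=Y^j(t_p-)=Y^j_n(t_p-)\le Y^j_n(t)\le Y^j(t).
\]
So $Y^j_n=Y^j$ on $[0,t_{p+1})$, and then $Y^i_{n+1}=Y^i$ there by
Proposition~\ref{prop:lip}. This proves the claim for $p+1$. Every fixed point
therefore equals $\lim_n\pi_n$.

\underline{Feasibility.} By Proposition~\ref{prop:lip} and induction, $\pi_n(t)$
is a Lipschitz function of the restriction of $\omega$ to $[0,t]$. Hence
$\pi^*=\lim_n\pi_n$ is adapted. Moreover $\pi^*\le\bar\pi$, and $\bar\pi$ is
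feasible: after its first jump, its jumps have size $(\beta-\alpha)/2$ and are
separated by independent, identically distributed positive times.
\end{proof}

\subsection{Optimality of the Two-sided Reflection Policy}

We can now state the main theorem of XZZ.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:h} and~\ref{as:sep}, the two-sided reflection policy is
optimal: $C(x,\pi^*)=C^*(x)$ for every $x\in\D$.
\end{theorem}

We deduce it from the following criterion.

\begin{lemma}\label{lem:verify}
Let $x\in\D$, and let $\pi=(\up Y,\dn Y)$ be a feasible policy with state $X$.
Suppose that, almost surely, $X_t$ is at rest for all $t$, and $m^i(X_t)=0$ for
$dY^i$-almost every $t$ and both $i$. Then $C(x,\pi)=C^*(x)$.
\end{lemma}

\begin{proof}
Let $0<\eta\le\eta_0$ and $t_n=n\eta$. Let $\pi_\eta$ be the policy equal to
$\pi(t_n)$ on $[t_n,t_{n+1})$. At time $t_n$ it makes the adjustment
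$\Delta_n=\pi(t_n)-\pi(t_{n-1})$, where $\pi(t_{-1})=0$. Its states $y_n$ and
$x_n$ just before and just after that adjustment satisfy
\[
y_0=x,\qquad x_n=\Phi_{\Delta_n}y_n,\qquad
y_{n+1}=S_\eta x_n+W_{t_{n+1}}-W_{t_n}.
\]
Write $H^\eta$ for its content. The tangent inequality \eqref{eq:tangent} and the
waiting estimate \eqref{eq:wait} give
\begin{align*}
\phi(\Delta_n)+C^*(x_n)&\le C^*(y_n)+\up m(x_n)\up\Delta_n+\dn m(x_n)\dn\Delta_n,\\
\E\Big[\int_0^\eta e^{-\gamma s}h(H^\eta_{t_n+s})\,ds+e^{-\gamma\eta}C^*(y_{n+1})\Big]
&\le\E\big[C^*(x_n)+M\eta\,r_\eta(y_{n+1})\big],
\end{align*}
the second by conditioning on $\mathscr F_{t_n}$. Take expectations in the first
line, add the two lines, multiply by $e^{-\gamma t_n}$ and sum over $n$. The terms
in $C^*$ telescope, and the last one is nonnegative. With
$n(t)=\lceil t/\eta\rceil$, we obtain
\begin{equation}\label{eq:sum}
\begin{split}
C(x,\pi_\eta)\le C^*(x)
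&+\sum_{i\in\{\uparrow,\downarrow\}}\E\int_{[0,\infty)}e^{-\gamma t}m^i(x_{n(t)})\,dY^i(t)\\
&+Me^{\gamma\eta}\,\E\int_0^\infty e^{-\gamma t}r_\eta(y_{n(t)})\,dt .
\end{split}
\end{equation}

Now let $\eta\to0$ and fix $t$. The time $t_{n(t)}$ tends to $t$ from the right.
By \eqref{eq:dyn} and right-continuity, $x_{n(t)}(u)\to X_t(u)$ boundedly for
every $u\ge\ell$, and for every $u<\ell$ such that $\up Y$ is continuous at
$t+u-\ell$. So $x_{n(t)}\to X_t$ in norm for \emph{every} $t$. Since $m^i$ is
bounded and continuous and $\pi$ is feasible, the $i$th integral in \eqref{eq:sum}
tends to $\E\int_{[0,\infty)}e^{-\gamma t}m^i(X_t)\,dY^i(t)=0$.

If $t>0$ is a continuity point of $\pi$, then $\Delta_{n(t)}\to0$, so
$y_{n(t)}\to X_t$ as well. As $X_t$ is at rest, Proposition~\ref{prop:wait} gives
$r_\eta(y_{n(t)})\to0$. The same proposition and Lemma~\ref{lem:basic} give the
integrable bound
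\[
r_\eta(y_{n(t)})\le\frac2k\Big[C^*(0)+\frac M\gamma
\Big(\sup_u|x(u)|+\sup_{s\le t+1}|W_s|+|\pi(t)|\Big)\Big].
\]
So the last term of \eqref{eq:sum} also tends to $0$. Finally,
$\pi_\eta(t)\to\pi(t)$ for almost every $t$, and Fatou's lemma in \eqref{eq:cost}
yields $C(x,\pi)\le\liminf_{\eta\to0}C(x,\pi_\eta)\le C^*(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The policy $\pi^*$ is feasible by Proposition~\ref{prop:two}. Each of its
components is the one-sided reflection mapping of the other. Parts~1 and~2 of
Proposition~\ref{prop:comp}, for both $i$, are then the two hypotheses of
Lemma~\ref{lem:verify}.
\end{proof}

\section{Conclusions and Discussion}

We have proved the optimality of the two-sided reflection policy, together with
its existence, uniqueness and feasibility, from convexity and the postponement
bound \eqref{eq:postpone}. The Gaussian law of the increments of $W$ enters in an
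essential way only in Lemma~\ref{lem:smooth}. The criterion in
Lemma~\ref{lem:verify} does not use Assumption~\ref{as:sep}, so it may help in the
case of simultaneous adjustments, which is treated neither here nor in XZZ.

Two auxiliary statements of XZZ play no role in our proof, and we have not
reproved them. One is the Hamilton--Jacobi--Bellman equation. The other is that
the infimum defining $\up\psi$ is attained (their Proposition~6.1); part~1 of
Proposition~\ref{prop:comp} is all that optimality requires. One may also replace
$\up\D$ by the set of states where a positive order is optimal,
\[
\{x\in\D:\up m(x+\theta\e)=0\text{ for some }\theta>0\}.
\]
Corollary~\ref{cor:regions} remains true, and the proof of part~1 of
Proposition~\ref{prop:comp} ends one inequality earlier. Nothing else changes. In
that version both infima are attained, and the optimal policy obtained is the
least pair of adjustments that keeps the state at rest.

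\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Fix $x\in\B$, $v\in\{\e,-1\}$ and $\theta>0$, and let
\[
q(z)=h(z+\theta)+h(z-\theta)-2h(z)=\int_0^\theta\big[h'(z+s)-h'(z+s-\theta)\big]ds .
\]
Since $h'$ is nondecreasing with values in $[-M,M]$, we have $0\le q\le2M\theta$
and $\int_\R q\le2M\theta^2$.

Take a feasible policy $\pi$ and postpone all of it by $\eta>0$, setting
$\pi'(t)=\pi(t-\eta)$. By \eqref{eq:postpone} and \eqref{eq:cost},
\[
C(x,\pi')\le C(x,\pi)+M(1-e^{-\gamma\eta})\,\E\int_0^\infty e^{-\gamma t}|\pi(t)|\,dt
\le\Big(1+\frac{M\eta}k\Big)C(x,\pi).
\]
For $t\ge\eta$, the content $H'_t$ under $\pi'$ is an
$\mathscr F_{t-\eta}$-measurable variable plus the independent increment
$W_t-W_{t-\eta}$. It therefore has a density bounded by $1/(\sigma\sqrt\eta)$.
Using $\pi'$ from both $x+\theta v$ and $x-\theta v$, we get
\begin{align*}
C^*(x+\theta v)+C^*(x-\theta v)
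&\le2C(x,\pi')+\E\int_0^\infty e^{-\gamma t}q(H'_t)\,dt\\
&\le2\Big(1+\frac{M\eta}k\Big)C(x,\pi)+2M\theta\eta+\frac{2M\theta^2}{\gamma\sigma\sqrt\eta}.
\end{align*}
Take the infimum over $\pi$ and choose $\eta=\theta^{4/3}$. Then, as
$\theta\downarrow0$,
\[
0\le C^*(x+\theta v)+C^*(x-\theta v)-2C^*(x)=O(\theta^{4/3})=o(\theta).
\]
So the left and right derivatives of the convex function
$\theta\mapsto C^*(x+\theta v)$ agree at $0$. Their common value is the infimum of
the right difference quotients and the supremum of the left ones. Each quotient is
continuous in $x$, so the derivative is both upper and lower semicontinuous in
$x$. Boundedness and nonnegativity of $m^i$ follow from parts~1 and~2 of
Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of part 2 of Proposition~\ref{prop:comp}]
Write $Y=Y^i$ and $\Pi=\Pi^i(Y^j,\omega)$. We use the following fact.
\begin{itemize}
\item[$(*)$] If $Z\in\Pi$, $Z'\in\Y$, $Z'\le Z$ and $Z'(s)=Z(s)$, then the state
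at time $s$ under $Z'$ is outside $\D^i$.
\end{itemize}
For $i={\downarrow}$, the two states at time $s$ coincide. For $i={\uparrow}$,
apply part~1 of Corollary~\ref{cor:regions} with $c=0$. By $(*)$, the set $\Pi$ is
closed under finite minima. Hence there are $Z_n\in\Pi$ that decrease to $Y$ at
every rational time, and so everywhere by right-continuity.

Fix $t\ge0$ such that $Y(s)<Y(t)$ for all real $s<t$. Every other $t\ge0$ lies in
one of the $dY$-null sets $\{t>s:Y(t)=Y(s)\}$ with $s$ rational. It is thus enough
to show that $m^i(X_t)=0$.

Let $c_n=(1-1/n)Y(t)$. Let $Z'_n$ equal $Z_n\wedge c_n$ on $[0,t+1/n)$ and $Z_n$
afterwards. Since $Z'_n(t)<Y(t)$, we have $Z'_n\notin\Pi$. So at some time $s_n$
the state $z_n$ under $Z'_n$ lies in $\D^i$, and $m^i(z_n)=0$. By $(*)$,
$Z'_n(s_n)<Z_n(s_n)$, which means that
\[
s_n<t+1/n\qquad\text{and}\qquad Z'_n(s_n)=c_n<Z_n(s_n).
\]
For each $s<t$ we have $Z_n(s)\to Y(s)<Y(t)$. Hence $Z_n(s)<c_n$, and so $s_n>s$,
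for all large $n$. This shows that $s_n\to t$.

Along a subsequence, $Y^j(s_n)\to Y^j(t)-\delta$ for some $\delta\ge0$. Also
$Z'_n(s_n)\to Y(t)$. For $u<\ell$, monotonicity gives
$Z'_n(s_n+u-\ell)\to Y(t+u-\ell)$ whenever $Y$ is continuous at $t+u-\ell$. By
\eqref{eq:dyn} and bounded convergence, $z_n$ tends in norm to $X_t+\delta$ if
$i={\uparrow}$, and to $X_t-\delta\e$ if $i={\downarrow}$. By
Lemma~\ref{lem:smooth}, $m^i$ vanishes at this limit. By Lemma~\ref{lem:mono}, its
value there is at least $m^i(X_t)\ge0$. Hence $m^i(X_t)=0$.
\end{proof}

\end{document}
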